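\documentclass[11pt, reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\supp}{supp}
\numberwithin{equation}{section}

\title[A short existence proof for CMC spheres]{A short proof of the existence of constant mean curvature 2-spheres in Riemannian 3-spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

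\begin{document}

\begin{abstract}
Cheng and Zhou showed that every Riemannian 3-sphere contains a branched immersed 2-sphere of constant mean curvature $H$ and Morse index at most one for almost every $H>0$, and for every $H>0$ if the Ricci curvature is positive. We give a short, self-contained proof of both results. It uses their regularized functional but never solves its Euler--Lagrange equation. The index bound comes from an elementary lemma on the connectedness of sublevel sets, and compactness comes from a single global test function.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to give a simpler proof of the following two theorems of Cheng and Zhou \cite{CZ}.

\begin{thm}\label{thm:main1}
Let $g$ be any smooth metric on $S^3$. For almost every $H>0$, the manifold $(S^3,g)$ contains a non-constant branched immersed $2$-sphere of constant mean curvature $H$ whose Morse index is at most $1$.
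\end{thm}

\begin{thm}\label{thm:main2}
If $H>0$ and $\Ric_g>-\frac{H^2}{2}g$, then such a sphere exists, with Morse index exactly $1$. In particular this holds for every $H>0$ when $\Ric_g>0$.
\end{thm}

Write $M=(S^3,g)$, orient it, and embed it isometrically in $\RR^N$. Let $A$ be the second fundamental form of the embedding and $\times$ the cross product on $TM$. By an \emph{$H$-sphere} we mean a non-constant smooth map $u:S^2\to M$ which, in oriented conformal coordinates, satisfies
\begin{equation}\label{eq:CMC}
\Delta u-A(u)(\nabla u,\nabla u)=H\,u_x\times u_y .
\end{equation}
The left side is the part of $\Delta u$ tangent to $M$. The Hopf differential of an $H$-sphere is holomorphic, hence zero, so $u$ is weakly conformal. By \cite{Gul} it is then a branched immersion, with finitely many branch points, whose principal curvatures add up to $H$.

Equation \eqref{eq:CMC} is the Euler--Lagrange equation of $E_H=D+HV$, where $D(u)=\frac12\int_{S^2}|\nabla u|^2$ and $V$ is the enclosed volume. As in \cite{CZ}, the Morse index $\Ind_H(u)$ is the largest dimension of a space of sections of $u^*TM$ on which the second variation of $E_H$ is negative definite.

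\subsection*{Related work}
Minimal $2$-spheres were constructed by Sacks and Uhlenbeck \cite{SU}, and their index was bounded by Micallef and Moore \cite{MM}. Struwe \cite{Str88} introduced the monotonicity trick to produce free boundary disks of constant mean curvature $H$ for almost every $H$ in an interval.

Cheng and Zhou combine this trick with Lamm's fourth order regularization \cite{Lamm06}. They construct smooth critical points of the regularized functional, and bound their index with the generalized Morse lemma and a deformation of sweepouts. To pass to the limit they use small-energy estimates, an energy gap and a Liouville theorem for the fourth order system.

Gao and Zhu \cite{GZ} treat prescribed mean curvature in any codimension with the Sacks--Uhlenbeck approximation and a neck analysis, and suggest that this would also give the theorems above. Gaia and Li \cite{GL} recently reproved the existence part of Theorem \ref{thm:main1}, and extended it to surfaces of bounded genus in all closed oriented $3$-manifolds. They use Rivi\`ere's viscosity method \cite{Riv} and the regularity theory of parametrized varifolds, and do not obtain an index bound.

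\subsection*{Overview of proofs}
We keep the functional $E_{H,\ep}=E_H+\frac{\ep^2}{2}\|\Delta u\|_2^2$ of \cite{CZ}, but use only smooth maps that are almost critical for it. Theorem \ref{thm:main1} is proved in three steps.

First, the monotonicity trick is applied to $H$ and $\ep$ together. On the highest slices of nearly optimal sweepouts it bounds $D$ and makes $\ep\|\Delta u\|_2$ small. A smallness condition of this kind is known as an entropy condition \cite{Lamm10,Riv}. Both the use of two parameters and the use of almost critical points appear in \cite{GL}.

Second, one of these slices is almost critical and almost of index at most one. Otherwise the sublevel set at the min-max value would be connected near each of them, and the two ends of the sweepout could be joined below that value. Conclusions of this type are due to Fang and Ghoussoub \cite{FG}, and have been combined with the monotonicity trick, for instance in \cite{BCJS}. The description of mountain passes by local disconnectedness goes back to Hofer \cite{Hof}. Our proof needs only Taylor's formula.

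Third, we test the first variation with $-(1-\ep^2\Delta)^{-1}\Delta u$ and find that
\[
\|\Delta u\|_2\le C\|\nabla u\|_4^2 .
\]
This estimate is the main new point, and it replaces all the local analysis of the fourth order system. It forces a definite amount of energy into some ball of radius comparable to $1/\|\Delta u\|_2$. At that scale the maps are bounded in $W^{2,2}$ and the regularizing term tends to zero. One rescaling therefore produces the $H$-sphere, whether or not bubbling occurs.

For Theorem \ref{thm:main2} we follow the plan of \cite{CZ}: compare the second variations of energy and area, apply Hersch's balancing argument, and take a limit in $H$. The comparison is due to Ejiri and Micallef \cite{EM} for minimal surfaces and was extended in \cite{CZ,SS}. We replace its computation by the geometric idea behind it, namely that energy and area agree to high order along a variation that is conformal to first order.

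\subsection*{Organization}
Section \ref{S:functional} sets up the functional. Section \ref{S:minmax} contains the first two steps, and Section \ref{S:convergence} contains the third and the proof of Theorem \ref{thm:main1}. Theorem \ref{thm:main2} is proved in Section \ref{S:improved}. The appendix proves the classical removable singularity theorem that we need. No result of \cite{CZ} is used.

\section{The perturbed functional}\label{S:functional}

\subsection{Definition and preliminaries}
The domain $S^2$ is the unit round sphere. On it, $u_x$ and $u_y$ denote derivatives along an oriented orthonormal frame. For $w\in C^\infty(S^2;\RR^N)$ put
\[
\lambda(w)=\|\Delta w\|_2,\qquad \|w\|=\|w\|_2+\|\Delta w\|_2 .
\]
The norm $\|\cdot\|$ is equivalent to the $W^{2,2}$-norm, and $\cB_r$ denotes its open ball of radius $r$ about $0$ in $C^\infty(S^2;\RR^N)$. We use three standard inequalities:
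\begin{gather}
\|w\|_\infty+\|\nabla w\|_2\le C\|w\|_2^{1/2}\|\Delta w\|_2^{1/2}\le C\|\Delta w\|_2\qquad\text{if }\textstyle\int_{S^2} w=0,\label{eq:Agmon}\\
\|\nabla w\|_4^4\le C\Big(\sup_{x\in S^2}\int_{B_r(x)}|\nabla w|^2\Big)\big(\|\Delta w\|_2^2+r^{-2}\|\nabla w\|_2^2\big)\qquad\text{if }0<r\le1,\label{eq:local}\\
\|\nabla w\|_4^2\le C\|\nabla w\|_2\|\Delta w\|_2.\label{eq:Lady}
\end{gather}
The first combines the inequalities of Agmon and Poincar\'e. For the second, as in \cite{Str85}, apply Ladyzhenskaya's inequality to $|\nabla w|$ on balls of radius $r$, sum over a cover of bounded multiplicity, and use $\|\nabla^2w\|_2\le\|\Delta w\|_2$. The third follows by taking $r=1$.

Every smooth $u:S^2\to M$ has a Lipschitz extension $\bar u$ to the unit $3$-ball. By the degree formula, $\int\bar u^*\vol$ is determined by $u$ modulo $\vol(M)\ZZ$. Let $\cM$ be the set of pairs $(u,V)$, where $V$ is one of these values, with the topology induced by $\|\cdot\|$ and $\RR$. We denote such a pair simply by $u$, and its second entry by $V(u)$. For $H>0$ and $\ep\ge0$, define on $\cM$
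\[
E_{H,\ep}=D+\tfrac{\ep^2}{2}\lambda^2+HV,\qquad E_H=E_{H,0}.
\]

Let $\Pi$ be the nearest point projection, smooth on a closed tubular neighborhood of $M$. Fix $\rho_0\in(0,1]$ so that $u+X$ maps into this neighborhood whenever $u\in\cM$ and $X\in\cB_{\rho_0}$. Define $u\oplus X\in\cM$ to be the map $\Pi(u+X)$ with the volume
\begin{equation}\label{eq:volume}
V(u\oplus X)=V(u)+\int_0^1\!\!\int_{S^2}(\Pi^*\vol)_{u+sX}\big(X,(u+sX)_x,(u+sX)_y\big)\,ds .
\end{equation}
This is continuous in $(u,X)$. Since the possible volumes of a map form a discrete set, every $u'\in\cM$ close to $u$ equals $u\oplus(u'-u)$. In particular $\cM$ is locally path connected.

\begin{lemm}\label{lemm:smooth}
Given $H,\ep,\Lambda$, there is $L\ge1$ with the following property. If $\lambda(u)\le\Lambda$, then $X\mapsto E_{H,\ep}(u\oplus X)$ is smooth on $\cB_{\rho_0}$, and its first three derivatives are bounded by $L$.
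\end{lemm}

\begin{proof}
The space $W^{2,2}(S^2)$ is a Banach algebra that embeds in $C^0\cap W^{1,4}$. Composition with a fixed smooth function is therefore a smooth map on $W^{2,2}$, with derivatives bounded on bounded sets. Apply this to $\Pi$ and to the coefficients of $\Pi^*\vol$, extended smoothly to $\RR^N$. Now $D+\frac{\ep^2}2\lambda^2$ is a bounded quadratic form, and the inner integral in \eqref{eq:volume} is a bounded multilinear form in these coefficients, $X$, and two copies of $u+sX$.
\end{proof}

\subsection{The first and second variations}
For $X\in C^\infty(S^2;\RR^N)$, not necessarily tangent to $M$, set
\[
\delta^jE_{H,\ep}(u)[X]=\frac{d^j}{dt^j}\Big|_{t=0}E_{H,\ep}(u\oplus tX),\qquad j=1,2.
\]
With $P=d\Pi_u$ the orthogonal projection onto $T_uM$, we have
\begin{equation}\label{eq:first}
\delta E_{H,\ep}(u)[X]=\int_{S^2}\Delta u\cdot\big(\ep^2\Delta(PX)-PX\big)+H\,X\cdot(u_x\times u_y).
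\end{equation}
We do not need a formula for the second variation. The following observations suffice.
\begin{enumerate}
\item[(V1)] For $j=1,2$, $\delta^jE_H(u)[X]$ is a conformally invariant integral over $\supp X$. Its integrand is quadratic in $(\nabla u,\nabla X)$, with coefficients smooth in $(u,X,H)$. For fixed $X$, it is thus continuous in $H$ and under $C^0\cap W^{1,2}$-convergence of $u$ on $\supp X$.
\item[(V2)] For fixed smooth $u$, the quadratic form $\delta^2E_H(u)$ is continuous in the $W^{1,2}$-norm. By the logarithmic cut-off, smooth sections vanishing near a given finite set are dense in this norm.
\item[(V3)] If $u$ solves \eqref{eq:CMC}, the second derivative of $E_H$ along a smooth variation of $u$ depends only on the initial velocity. In particular $\delta^2E_H(u)[X]=\delta^2E_H(u)[PX]$.
\end{enumerate}

\begin{defi}\label{defi:saddle}
Let $\theta\ge0$. We call $u\in\cM$ a \emph{$\theta$-saddle} of $E_{H,\ep}$ if
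\begin{enumerate}
\item[(i)] $|\delta E_{H,\ep}(u)[X]|\le\theta\|X\|$ for all $X\in C^\infty(S^2;\RR^N)$, and
\item[(ii)] every two-dimensional subspace of $C^\infty(S^2;\RR^N)$ contains some $X\ne0$ with $\delta^2E_{H,\ep}(u)[X]\ge-\theta\|X\|^2$.
\end{enumerate}
A \emph{good sequence for $H$} is a sequence of non-constant $\theta_k$-saddles $u_k$ of $E_{H_k,\ep_k}$, with $0\le\ep_k\le1$, such that, writing $\lambda_k=\lambda(u_k)$,
\[
H_k\to H,\qquad \sup_kD(u_k)<\infty,\qquad \ep_k\lambda_k\to0,\qquad \theta_k\le\tfrac14\ep_k^2\min\{1,\lambda_k\}.
\]
\end{defi}

By (V3), an $H$-sphere of index at most $1$ is a $0$-saddle of $E_H$.

\section{Existence of non-trivial almost critical points}\label{S:minmax}

\subsection{Sweepouts and the min-max value}
Let $o,o'\in\cM$ be the constant maps to the two poles of $S^3$, with $V(o)=0$ and $V(o')=-\vol(M)$. A \emph{sweepout} is a continuous path $\gamma:[0,1]\to\cM$ from $o$ to $o'$, and the points $\gamma(t)$ are its \emph{slices}. The family of parallels of $S^3$, suitably oriented, is an example. For $a>0$ and $b\ge0$ put
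\[
F_{a,b}=aD+\tfrac b2\lambda^2+V=a\,E_{1/a,\sqrt{b/a}},\qquad \omega(a,b)=\inf_\gamma\max_\gamma F_{a,b}.
\]
The function $\omega$ is finite, non-negative, and non-decreasing in each variable.

\begin{lemm}\label{lemm:small}
Given $a,b>0$, there are $\alpha,\beta>0$ such that, for every sweepout $\gamma$,
\[
\lambda(\gamma(t))\le\alpha\quad\Longrightarrow\quad F_{a,b}(\gamma(t))\le\max_\gamma F_{a,b}-\beta .
\]
In particular $\omega(a,b)>F_{a,b}(o)>F_{a,b}(o')$.
\end{lemm}

\begin{proof}
Fix $x_0\in S^2$. By \eqref{eq:Agmon}, $\|u-u(x_0)\|\le C\lambda(u)$. So for $\ell$ small and $\lambda(u)\le\ell$ we may define $V_0(u)$ as the volume of $(u(x_0),0)\oplus(u-u(x_0))$, whose underlying map is $u$. By \eqref{eq:volume} and \eqref{eq:Agmon}, $|V_0|\le C\lambda^3$ and $D\le C\lambda^2$. After decreasing $\ell$, we therefore have
\[
\tfrac b4\lambda^2\le F_{a,b}-(V-V_0)\le C'\lambda^2\qquad\text{on }\{\lambda\le\ell\}.
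\]
The function $V-V_0$ is continuous with values in $\vol(M)\ZZ$, so it is constant along paths in $\{\lambda\le\ell\}$. It takes different values at $o$ and $o'$, so every sweepout leaves this set.

Let $\beta=b\ell^2/8$, and choose $\alpha<\ell$ with $C'\alpha^2\le\beta$. Starting from a slice with $\lambda\le\alpha$, follow $\gamma$ forwards or backwards until $\lambda$ first equals $\ell$. Then $F_{a,b}$ has increased by at least $2\beta-\beta$.
\end{proof}

\subsection{Derivative estimate and nice sweepouts}

\begin{lemm}\label{lemm:Struwe}
Suppose that $\omega(\cdot,0)$ is differentiable at $a>0$, with derivative less than $K$. For every small $\tau>0$ there are $a'\in(a,a+\tau)$ and $b'\in(0,a]$ with the following property. There are sweepouts $\gamma$, with $\max_\gamma F_{a',b'}$ arbitrarily close to $\omega(a',b')$, such that
\begin{equation}\label{eq:bounds}
D\le K\quad\text{and}\quad b'\lambda^2\le2K\tau\qquad\text{on all slices where }F_{a',b'}\ge\omega(a',b').
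\end{equation}
\end{lemm}

\begin{proof}
For small $\tau$ there is a sweepout on which $F_{a+\tau,0}<\omega(a,0)+K\tau$. Since $\lambda$ is bounded on this sweepout, $\omega(a+\tau,b)<\omega(a,0)+K\tau$ for some $b\in(0,a]$. The non-decreasing function $m(s)=\omega(a+s\tau,sb)$ thus satisfies
\[
\int_0^1m'(s)\,ds\le m(1)-m(0)<K\tau .
\]
Choose $s\in(0,1)$ with $m'(s)<K\tau$, and put $a'=a+s\tau$ and $b'=sb$. For all small $h>0$ we have $m(s+h)<m(s)+hK\tau$. Hence there is a sweepout on which
\[
F_{a',b'}+h\big(\tau D+\tfrac b2\lambda^2\big)<\omega(a',b')+hK\tau .
\]
This gives \eqref{eq:bounds}, and also $\max_\gamma F_{a',b'}<\omega(a',b')+hK\tau$.
\end{proof}

\subsection{Connectedness of sublevel sets and the index bound}

\begin{lemm}\label{lemm:connected}
Given $L\ge1$ and $\theta\in(0,1)$, there are $r\in(0,\rho_0)$ and $\eta>0$ with the following property. Let $\varphi$ be a smooth function on $\cB_{\rho_0}$ whose first three derivatives are bounded by $L$. Assume that either $\|\varphi'(0)\|>\theta$, or $\varphi''(0)[X,X]\le-\theta\|X\|^2$ for all $X$ in some two-dimensional subspace. If $\varphi(0)\le c+\eta$, then $\cB_r\cap\{\varphi<c\}$ is non-empty and lies in a single path component of $\{\varphi<c\}$.
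\end{lemm}

\begin{proof}
Put
\[
\rho=\frac{\theta\rho_0}{4L},\qquad \sigma=\frac{\theta\rho}{8},\qquad \rho'=\frac{\sigma}{4L},\qquad \kappa=\frac{\sigma\rho'}{2},
\]
so that $\rho'<\rho$ and $\kappa<\theta\rho^2/8$. We first find a path connected set $\cS$ of vectors of norm at most $\rho$ such that
\begin{enumerate}
\item[(a)] $\varphi\le\varphi(0)-\kappa$ on $\cS$;
\item[(b)] for each $X\in\cB_{\rho'}$ there is $e\in\cS$ with $\varphi(X+se)\le\varphi(X)-\kappa s^2$ for $0\le s\le1$.
\end{enumerate}

If $\|\varphi'(0)\|>\sigma$, choose $e$ of norm $\rho'$ with $\varphi'(0)e\le-\sigma\rho'$. On $\cB_{2\rho'}$ we then have $\varphi'(\cdot)e\le-\sigma\rho'+2L\rho'^2=-\kappa$, so $\cS=\{e\}$ works.

If $\|\varphi'(0)\|\le\sigma$, the second alternative of the hypothesis holds. Let $\cS$ be the set of vectors of norm $\rho$ in that subspace. It is path connected because the dimension is two. For $e\in\cS$ we have $\varphi''[e,e]\le-\theta\rho^2+2L\rho^3\le-\theta\rho^2/2$ on $\cB_{2\rho}$. Hence
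\[
\varphi(X+se)\le\varphi(X)+s\varphi'(X)e-\tfrac14\theta\rho^2s^2\qquad\text{for }X\in\cB_\rho,\ 0\le s\le1 .
\]
Taking $X=0$ and $s=1$ gives (a). Choosing the sign of $e$ so that $\varphi'(X)e\le0$ gives (b).

Now let $r=\kappa/(2L)<\rho'$ and $\eta=\kappa r^2/2$. By (a), $\varphi\le\varphi(0)-\kappa/2<c$ on the path connected set $\cB_r+\cS$. By (b), each point of $\cB_r\cap\{\varphi<c\}$ is joined to this set by a segment in $\{\varphi<c\}$. Finally, (b) with $X=0$ and $s=r$ gives a point $re\in\cB_r$ with $\varphi(re)\le c+\eta-\kappa r^2<c$.
\end{proof}

\begin{prop}\label{prop:good}
For almost every $H>0$ there is a good sequence for $H$.
\end{prop}

\begin{proof}
For almost every $H$, the monotone function $\omega(\cdot,0)$ is differentiable at $a=1/H$. Fix such an $H$ and a number $K$ larger than the derivative. For small $\tau$, take $a',b'$ from Lemma \ref{lemm:Struwe}, and take $\alpha,\beta$ from Lemma \ref{lemm:small} applied to $a',b'$. Put
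\[
\ep^2=b'/a'\le1,\qquad E=E_{1/a',\ep}=F_{a',b'}/a',\qquad c=\omega(a',b')/a',\qquad \theta=\tfrac14\ep^2\min\{1,\alpha\}.
\]
Call a slice \emph{high} if $E\ge c$ there. On the sweepouts of Lemma \ref{lemm:Struwe}, high slices satisfy
\begin{equation}\label{eq:high}
D\le K,\qquad \ep^2\lambda^2\le2KH\tau .
\end{equation}
So Lemma \ref{lemm:smooth} provides one constant $L$ for all of them. Take $r,\eta$ from Lemma \ref{lemm:connected} for this $L$ and $\theta$. Then fix one of these sweepouts $\gamma$ with $\max_\gamma E<c+\min\{\eta,\beta/a'\}$. By Lemma \ref{lemm:small}, its high slices satisfy $\lambda>\alpha$.

We claim that some high slice of $\gamma$ is a $\theta$-saddle of $E$. In view of \eqref{eq:high} and $\lambda>\alpha$, letting $\tau\to0$ then gives a good sequence.

Suppose the claim is false. The set $\Omega=\{E<c\}\subset\cM$ is open, so its path components are open. If $\gamma(t)\in\Omega$, let $\Gamma(t)$ be the component that contains $\gamma(t)$. If $\gamma(t)$ is high, then Lemma \ref{lemm:connected} applies to $\varphi(X)=E(\gamma(t)\oplus X)$. It shows that exactly one component meets $\gamma(t)\oplus\cB_r$, and we call this component $\Gamma(t)$.

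We check that $\Gamma$ is locally constant. This is clear near $t$ if $\gamma(t)\in\Omega$. If $\gamma(t)$ is high, choose $X\in\cB_r$ with $\gamma(t)\oplus X\in\Gamma(t)$. For $t'$ close to $t$,
\[
\gamma(t')\oplus X\in\Gamma(t)\qquad\text{and}\qquad\gamma(t')\in\gamma(t)\oplus\cB_r .
\]
The first relation gives $\Gamma(t')=\Gamma(t)$ when $\gamma(t')$ is high, and the second gives it when $\gamma(t')\in\Omega$.

Thus $\Gamma(0)=\Gamma(1)$. By Lemma \ref{lemm:small}, $o$ and $o'$ lie in $\Omega$, so they are joined by a path in $\Omega$. This path is a sweepout with $\max E<c$, contrary to the definition of $c$.
\end{proof}

\section{Convergence to a constant mean curvature sphere}\label{S:convergence}

The following estimate uses only part (i) of Definition \ref{defi:saddle}.

\begin{prop}\label{prop:key}
Given $K$, there are $C,\eta_0>0$ with the following property. Let $u$ be a $\theta$-saddle of $E_{H,\ep}$, where $0<H\le K$ and $0\le\ep\le1$, and write $\lambda=\lambda(u)$. If $D(u)\le K$, $\ep\lambda\le\eta_0$ and $\theta\le\ep^2\lambda/4$, then
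\[
\lambda\le C\|\nabla u\|_4^2 .
\]
\end{prop}

\begin{proof}
If $\ep=0$, then $u$ solves \eqref{eq:CMC}, so $|\Delta u|\le C|\nabla u|^2$ and we are done. Assume $\ep>0$ and $\lambda>0$. Write $\nu=\|\nabla u\|_4^2$, and note that $\nu\le C\lambda$ by \eqref{eq:Lady}.

Let $X\in C^\infty(S^2;\RR^N)$ be the solution of
\[
\ep^2\Delta X-X=\Delta u .
\]
It has mean zero. Expanding in eigenfunctions, and then using \eqref{eq:Agmon} and \eqref{eq:Lady}, we get
\begin{equation}\label{eq:X}
\|X\|_2\le\lambda,\qquad \|\Delta X\|_2\le\frac{\lambda}{\ep^2},\qquad \|X\|_\infty+\|\nabla X\|_2\le\frac{C\lambda}{\ep},\qquad \|\nabla X\|_4\le\frac{C\lambda}{\ep^{3/2}} .
\end{equation}
By the product rule and the equation for $X$,
\[
\ep^2\Delta(PX)-PX=P\Delta u+\ep^2\big(2\nabla P\cdot\nabla X+(\Delta P)X\big).
\]
So \eqref{eq:first} becomes
\begin{equation}\label{eq:tested}
\|P\Delta u\|_2^2=\delta E_{H,\ep}(u)[X]-H\int_{S^2}X\cdot(u_x\times u_y)-\ep^2\int_{S^2}\Delta u\cdot\big(2\nabla P\cdot\nabla X+(\Delta P)X\big).
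\end{equation}

The normal part of $\Delta u$ is $A(u)(\nabla u,\nabla u)$, so the left side is at least $\lambda^2-C\nu^2\ge\lambda^2-C\lambda\nu$. On the right side, the first term is at most $\theta\|X\|\le2\theta\lambda/\ep^2\le\lambda^2/2$, and the second is at most $C\lambda\nu$. For the third, note that $|\nabla P|\le C|\nabla u|$ and $|\Delta P|\le C(|\Delta u|+|\nabla u|^2)$. Hence $\|\nabla P\|_4\le C\lambda^{1/2}$ and $\|\Delta P\|_2\le C\lambda$, and by \eqref{eq:X} the third term is at most
\[
\ep^2\lambda\big(2\|\nabla P\|_4\|\nabla X\|_4+\|\Delta P\|_2\|X\|_\infty\big)\le C\lambda^2\big((\ep\lambda)^{1/2}+\ep\lambda\big).
\]
For $\eta_0$ small this is at most $\lambda^2/4$. Therefore $\lambda^2/4\le C\lambda\nu$.
\end{proof}

\begin{prop}\label{prop:limit}
If there is a good sequence for $H>0$, then there is an $H$-sphere $v$ with $\Ind_H(v)\le1$.
\end{prop}

\begin{proof}
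We use the notation of Definition \ref{defi:saddle} and take $k$ large. All constants are independent of $k$.

\vskip 1mm
\noindent\textbf{Step 1: Rescaling.}
By Proposition \ref{prop:key}, \eqref{eq:Lady} and \eqref{eq:Agmon},
\[
0<\lambda_k\le C\|\nabla u_k\|_4^2\le C\lambda_k^2 .
\]
So $\lambda_k\ge c_1>0$, and $r_k:=c_1/\lambda_k\le1$. Proposition \ref{prop:key} and \eqref{eq:local} with $r=r_k$ give
\[
\lambda_k^2\le C\|\nabla u_k\|_4^4\le C\lambda_k^2\,\sup_{x\in S^2}\int_{B_{r_k}(x)}|\nabla u_k|^2 .
\]
Hence $\int_{B_{r_k}(x_k)}|\nabla u_k|^2\ge c_2>0$ for some $x_k\in S^2$.

Let $\phi_k:\RR^2\to S^2$ be the dilation $z\mapsto r_kz$ followed by an orientation preserving inverse stereographic projection that sends $0$ to $x_k$. Its conformal factor is
\[
\mu_k(z)=\frac{2r_k}{1+r_k^2|z|^2},
\]
and $\phi_k(B_1)$ contains $B_{r_k}(x_k)$. The maps $v_k=u_k\circ\phi_k$ therefore satisfy
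\[
\int_{\RR^2}|\nabla v_k|^2\le C,\qquad \int_{\RR^2}|\Delta v_k|^2\le4r_k^2\lambda_k^2=4c_1^2,\qquad \int_{B_1}|\nabla v_k|^2\ge c_2 .
\]
So they are bounded in $W^{2,2}_{\mathrm{loc}}$, and a subsequence converges in $C^0_{\mathrm{loc}}\cap W^{1,2}_{\mathrm{loc}}$. The limit $v\in W^{2,2}_{\mathrm{loc}}(\RR^2;M)$ is non-constant and has finite energy.

\vskip 1mm
\noindent\textbf{Step 2: Convergence of the variations.}
Fix $Y\in C_c^\infty(\RR^2;\RR^N)$, and let $Y_k=Y\circ\phi_k^{-1}$, extended by zero. On $\supp Y$, the factor $\mu_k$ is comparable to $1/\lambda_k$. Since $\lambda_k\ge c_1$, it follows that $\|Y_k\|\le C_Y\lambda_k$, and so
\begin{equation}\label{eq:error}
\theta_k\big(\|Y_k\|+\|Y_k\|^2\big)\le C_Y\,\ep_k^2\lambda_k^2\to0 .
\end{equation}
By the conformal invariance in (V1), for $j=1,2$,
\[
\delta^jE_{H_k,\ep_k}(u_k)[Y_k]=\delta^jE_{H_k}(v_k)[Y]+\frac{\ep_k^2}{2}\,\frac{d^j}{dt^j}\Big|_{t=0}\int_{\supp Y}\mu_k^{-2}\,\big|\Delta\,\Pi(v_k+tY)\big|^2 .
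\]
At $t=0$, the map $\Pi(v_k+tY)$ and its first two $t$-derivatives are bounded in $W^{2,2}_{\mathrm{loc}}$. Hence the last term is $O(\ep_k^2\lambda_k^2)$, and (V1) gives
\begin{equation}\label{eq:variations}
\delta^jE_{H_k,\ep_k}(u_k)[Y_k]\to\delta^jE_H(v)[Y],\qquad j=1,2 .
\end{equation}

\vskip 1mm
\noindent\textbf{Step 3: The equation and the index.}
By \eqref{eq:error}, \eqref{eq:variations} and Definition \ref{defi:saddle}(i), $\delta E_H(v)[Y]=0$ for all $Y$. That is, $v$ solves \eqref{eq:CMC} on $\RR^2$. By Lemma \ref{lemm:removable}, it extends to an $H$-sphere on $S^2=\RR^2\cup\{\infty\}$.

Suppose $\Ind_H(v)\ge2$. By (V2), $\delta^2E_H(v)$ is negative definite on a two-dimensional space of smooth sections $Y$ with compact support in $\RR^2$. On the unit circle of this space, the convergence in \eqref{eq:error} and \eqref{eq:variations} is uniform, because $Y_k$ is linear in $Y$ and the second variations are quadratic forms. So for large $k$,
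\[
\delta^2E_{H_k,\ep_k}(u_k)[Y_k]<-\theta_k\|Y_k\|^2
\]
for all non-zero $Y$ in this space. This contradicts Definition \ref{defi:saddle}(ii).
\end{proof}

\subsection*{Proof of Theorem \ref{thm:main1}}
Combine Propositions \ref{prop:good} and \ref{prop:limit}. \qed

\section{Existence for every \texorpdfstring{$H$}{H} under a curvature assumption}\label{S:improved}

In the next two subsections, $u$ is an $H$-sphere and
\begin{equation}\label{eq:Ricci}
\Ric_g+\tfrac{H^2}{2}g\ge c_0g\qquad\text{for some }c_0>0 .
\end{equation}
The area element $dA_u$ of $u$ has density $\frac12|\nabla u|^2$ and total mass $D(u)$. For $f\in C^\infty(S^2;\RR)$ put
\[
q(f)=\int_{S^2}|\nabla f|^2-c_0\int_{S^2}f^2\,dA_u .
\]

\subsection{Index comparison}

\begin{lemm}\label{lemm:comparison}
If $q$ is negative definite on a space of dimension $d$, then $\Ind_H(u)\ge d$.
\end{lemm}

\begin{proof}
Identify $S^2$ with $\CC\cup\{\infty\}$. By the logarithmic cut-off, we may assume that the functions in this space vanish near $\infty$ and near the branch points. Let $f$ be one of them. Let $n$ be the unit normal in the direction of $u_x\times u_y$, and put $u_t=u\oplus tfn$.

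The support of $f$ lies where $u$ is an immersion of constant mean curvature $H$, with second fundamental form $\mathrm{II}$. The classical second variation formula \cite{BCE} states that
\[
\frac{d^2}{dt^2}\Big|_{t=0}(\Area+HV)(u_t)=\int_{S^2}|\nabla f|^2-\int_{S^2}\big(|\mathrm{II}|^2+\Ric_g(n,n)\big)f^2\,dA_u .
\]
Since $|\mathrm{II}|^2\ge H^2/2$, this is at most $q(f)$.

We now reparametrize $u_t$ to make it conformal to first order. Write $u^*g=\mu^2\,dz\,d\bar z$, and let $h$ be the coefficient of $d\bar z^2$ in $\frac{d}{dt}\big|_{t=0}u_t^*g$. Then $h/\mu^2$ is smooth, supported in $\supp f$, and linear in $f$. Its Cauchy transform
\[
\zeta=-\frac1{\pi z}*\frac h{\mu^2}
\]
solves $\mu^2\zeta_{\bar z}=-h$. It is holomorphic off $\supp f$ and bounded at infinity. So $Z=\zeta\partial_z+\bar\zeta\partial_{\bar z}$ is a smooth vector field on $S^2$, depending linearly on $f$. Let $\psi_t$ be its flow, and put $w_t=u_t\circ\psi_t$.

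For small $t$, the map $w_t$ is weakly conformal on a fixed neighborhood of the branch points, because there $u_t=u$ and $\psi_t$ is holomorphic. The coefficient of $d\bar z^2$ in $\frac{d}{dt}\big|_{t=0}w_t^*g$ is $h+\mu^2\zeta_{\bar z}=0$. So outside that neighborhood, the eigenvalues $\ell_1,\ell_2$ of $w_t^*g$ relative to the round metric are bounded away from zero and differ by $O(t^2)$. Hence
\[
D(w_t)-\Area(w_t)=\frac12\int_{S^2}\big(\sqrt{\ell_1}-\sqrt{\ell_2}\big)^2=O(t^4).
\]
Area and enclosed volume do not change under reparametrization, so
\[
E_H(w_t)=(\Area+HV)(u_t)+O(t^4).
\]
By (V3), $\delta^2E_H(u)[fn+du(Z)]\le q(f)$. The linear map $f\mapsto fn+du(Z)$ is injective, and the lemma follows.
\end{proof}

\subsection{Uniform energy bound}

\begin{prop}\label{prop:energy}
Under \eqref{eq:Ricci} we have $\Ind_H(u)\ge1$. If $\Ind_H(u)=1$, then $D(u)\le8\pi/c_0$.
\end{prop}

\begin{proof}
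The first claim follows from Lemma \ref{lemm:comparison}, since $q(1)<0$. Suppose $\Ind_H(u)=1$. A function $f$ with $\int f\,dA_u=0$ is $q$-orthogonal to $1$, so $q(f)\ge0$ by the same lemma. By Hersch's lemma \cite{Her} (see also \cite{LY}), there is a conformal diffeomorphism $\Phi:S^2\to S^2\subset\RR^3$ with $\int\Phi\,dA_u=0$. Therefore
\[
0\le\sum_{i=1}^3q(\Phi^i)=8\pi-c_0D(u).\qedhere
\]
\end{proof}

\subsection*{Proof of Theorem \ref{thm:main2}}
By Theorem \ref{thm:main1}, there are $H_k\to H$ and $H_k$-spheres $u_k$ of index at most $1$. For large $k$, \eqref{eq:Ricci} holds for $H_k$ and for $H$ with one constant $c_0>0$. By Proposition \ref{prop:energy}, $D(u_k)\le8\pi/c_0$. So $(u_k)$ is a good sequence for $H$, with $\ep_k=\theta_k=0$. Proposition \ref{prop:limit} gives an $H$-sphere of index at most $1$, and by Proposition \ref{prop:energy} its index is exactly $1$. \qed

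\appendix
\section{Removal of the singularity at infinity}

The following lemma is classical. The argument is that of Sacks and Uhlenbeck \cite[Theorem 3.6]{SU}.

\begin{lemm}\label{lemm:removable}
A solution $v\in W^{2,2}_{\mathrm{loc}}(\RR^2;M)$ of \eqref{eq:CMC} with finite energy extends to a smooth solution on $\RR^2\cup\{\infty\}$.
\end{lemm}

\begin{proof}
We have $|\Delta v|\le C|\nabla v|^2$ and $\nabla v\in L^p_{\mathrm{loc}}$ for all $p<\infty$, so $v$ is smooth by elliptic regularity. As $\Delta v$ is orthogonal to $v_x$ and $v_y$, the function $v_z\cdot v_z$ is entire. It is also integrable, hence zero. So $w(t,y)=v(e^{t+iy})$ satisfies $|w_t|=|w_y|$ and $|\Delta w|\le C|\nabla w|^2$ on $\RR\times S^1$.

Let $\cE(T)=\int_{\{t>T\}}|\nabla w|^2$ and $Q_T=[T,T+1]\times S^1$. Let $\chi(t)$ be a standard cut-off function, equal to $1$ on $Q_T$ and supported in $(T-1,T+2)$. Integration by parts and the embedding $W^{1,1}\subset L^2$ give
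\begin{align*}
\|\chi\nabla^2w\|_2&\le C\big\|\chi|\nabla w|^2\big\|_2+C\cE(T-1)^{1/2},\\
\big\|\chi|\nabla w|^2\big\|_2&\le C\cE(T-1)^{1/2}\|\chi\nabla^2w\|_2+C\cE(T-1).
\end{align*}
Since $\cE(T)\to0$, for large $T$ we can absorb the Hessian term and obtain
\begin{equation}\label{eq:L3}
\|\nabla w\|_{L^3(Q_T)}\le C\|\nabla w\|_{W^{1,2}(Q_T)}\le C\cE(T-1)^{1/2}.
\end{equation}
In particular, the oscillation of $w$ on $Q_T$ tends to zero.

Let $\bar w(t)$ be the mean of $w(t,\cdot)$. By Wirtinger's inequality and conformality,
\[
\int_{\{t=T\}}|w_t|\,|w-\bar w|\le\frac12\int_{\{t=T\}}|\nabla w|^2=-\frac12\cE'(T).
\]
Integrate $\Delta w\cdot(w-\bar w)$ by parts over $\{t>T\}$. The boundary term at infinity tends to zero along a sequence. For large $T$ we get
\[
\frac12\cE(T)=\int_{\{t>T\}}|w_y|^2\le\int_{\{t>T\}}\nabla w\cdot\nabla(w-\bar w)\le-\frac12\cE'(T)+\frac18\cE(T).
\]
Hence $\cE(T)\le Ce^{-3T/4}$. With \eqref{eq:L3}, this gives $\int_{\{t>0\}}e^t|\nabla w|^3<\infty$, which says that $v\in W^{1,3}$ near $\infty$ in the coordinate $1/z$.

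A point has zero capacity, so \eqref{eq:CMC} holds weakly across $\infty$. Elliptic regularity now gives in turn $v\in W^{2,3/2}\subset W^{1,6}$, then $v\in W^{2,3}\subset C^{1,1/3}$, and then $v\in C^\infty$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BCE} J. L. Barbosa, M. do Carmo and J. Eschenburg, \emph{Stability of hypersurfaces of constant mean curvature in Riemannian manifolds}, Math. Z. \textbf{197} (1988), 123--138.

\bibitem{BCJS} J. Borthwick, X. Chang, L. Jeanjean and N. Soave, \emph{Bounded Palais--Smale sequences with Morse type information for some constrained functionals}, arXiv:2210.12626.

\bibitem{CZ} D. R. Cheng and X. Zhou, \emph{Existence of constant mean curvature 2-spheres in Riemannian 3-spheres}, Comm. Pure Appl. Math. \textbf{76} (2023), 3374--3436.

\bibitem{EM} N. Ejiri and M. Micallef, \emph{Comparison between second variation of area and second variation of energy of a minimal surface}, Adv. Calc. Var. \textbf{1} (2008), 223--239.

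\bibitem{FG} G. Fang and N. Ghoussoub, \emph{Second-order information on Palais--Smale sequences in the mountain pass theorem}, Manuscripta Math. \textbf{75} (1992), 81--95.

\bibitem{GL} F. Gaia and X. Li, \emph{Existence of constant mean curvature surfaces with controlled topology in 3-manifolds}, arXiv:2602.16635.

\bibitem{GZ} R. Gao and M. Zhu, \emph{Min-max theory and existence of H-spheres with arbitrary codimensions}, arXiv:2407.11945.

\bibitem{Gul} R. Gulliver, \emph{Regularity of minimizing surfaces of prescribed mean curvature}, Ann. of Math. (2) \textbf{97} (1973), 275--305.

\bibitem{Her} J. Hersch, \emph{Quatre propri\'et\'es isop\'erim\'etriques de membranes sph\'eriques homog\`enes}, C. R. Acad. Sci. Paris S\'er. A--B \textbf{270} (1970), A1645--A1648.

\bibitem{Hof} H. Hofer, \emph{A geometric description of the neighbourhood of a critical point given by the mountain-pass theorem}, J. London Math. Soc. (2) \textbf{31} (1985), 566--570.

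\bibitem{Lamm06} T. Lamm, \emph{Fourth order approximation of harmonic maps from surfaces}, Calc. Var. Partial Differential Equations \textbf{27} (2006), 125--157.

\bibitem{Lamm10} T. Lamm, \emph{Energy identity for approximations of harmonic maps from surfaces}, Trans. Amer. Math. Soc. \textbf{362} (2010), 4077--4097.

\bibitem{LY} P. Li and S.-T. Yau, \emph{A new conformal invariant and its applications to the Willmore conjecture and the first eigenvalue of compact surfaces}, Invent. Math. \textbf{69} (1982), 269--291.

\bibitem{MM} M. Micallef and J. D. Moore, \emph{Minimal two-spheres and the topology of manifolds with positive curvature on totally isotropic two-planes}, Ann. of Math. (2) \textbf{127} (1988), 199--227.

\bibitem{Riv} T. Rivi\`ere, \emph{A viscosity method in the min-max theory of minimal surfaces}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{126} (2017), 177--246.

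\bibitem{SU} J. Sacks and K. Uhlenbeck, \emph{The existence of minimal immersions of 2-spheres}, Ann. of Math. (2) \textbf{113} (1981), 1--24.

\bibitem{SS} L. Seemungal and B. Sharp, \emph{Index estimates for constant mean curvature surfaces in three-manifolds by energy comparison}, arXiv:2411.02932.

\bibitem{Str85} M. Struwe, \emph{On the evolution of harmonic mappings of Riemannian surfaces}, Comment. Math. Helv. \textbf{60} (1985), 558--581.

\bibitem{Str88} M. Struwe, \emph{The existence of surfaces of constant mean curvature with free boundaries}, Acta Math. \textbf{160} (1988), 19--64.

\end{thebibliography}

\end{document}
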